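\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\rO}{{\mathrm O}}
\newcommand{\rU}{{\mathrm U}}
\newcommand{\rSp}{{\mathrm{Sp}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\rd}{{\mathrm d}}
\newcommand{\frakg}{{\mathfrak g}}
\newcommand{\frakk}{{\mathfrak k}}
\newcommand{\frakp}{{\mathfrak p}}
\newcommand{\frakq}{{\mathfrak q}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\sfk}{{\mathsf k}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Spec}{\operatorname{Spec}}
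\newcommand{\Lotimes}{\otimes^{\mathbf L}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\begin{document}

\title[Transfers of $K$-types]{Transfers of $K$-types on local theta lifts of arbitrary Harish-Chandra modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the transfer of $K$-types on full theta lifts from $\rSp(p,\bbR)$ to $\rO(n,m)$, together with the analogues for $\rU(n,m)$ and $\rSp(n,m)$. Loke, Ma and Tang proved that, in the stable range, the transfer of degree $pr$ carries the lift of the trivial character on $\rO(n,m)$ to its lift on $\rO(n+r,m-r)$. We prove that, for $n\geq 2p$, for every module and for every $r$, the second lift is a natural direct summand of the transfer of the first. If $m-r\geq 2p-1$, the complement has small rank, and it is zero under a mild condition on the infinitesimal character. Finally we show that, in the stable range, the complement and the transfers of lower degree vanish for all modules if and only if $r\leq\min(n-2p,\,m-2p+1)$.
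\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This paper is concerned with the effect of the transfer of $K$-types on local theta lifts to $\rO(n,m)$, $\rU(n,m)$ and $\rSp(n,m)$. The module being lifted is arbitrary. It need not be a character, or unitarizable, or of finite length. We show that the transfer of a lift contains, as a direct summand, the lift of the same module to the new real form. We then study the complement and find the exact range in which nothing else occurs.

\smallskip

We consider the following dual pairs $(G_{n,m},G')$. Here $\rSp(p,\bbR)$ has rank $p$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc|cccc}
\text{Case} & G_{n,m} & G' & K_n & \ell & h & \epsilon & t_0\\ \hline
\bbR & \rO(n,m) & \rSp(p,\bbR) & \rO_n(\bbC) & 2p & p & 1 & \frac12(n+m-\ell)\\
\bbC & \rU(n,m) & \rU(a,b) & \GL_n(\bbC) & a+b & a+b & 1 & \frac12(n+m-\ell+1)\\
\bbH & \rSp(n,m) & \rO^*(2p) & \rSp_{2n}(\bbC) & p & 2p & 2 & n+m-\ell+1
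\end{array}
\]
The stable range is $\min(n,m)\geq\ell$. Let $\frakg$ and $\frakg'$ be the complexified Lie algebras. We replace compact groups by their complexifications, and we set $K_{n,m}=K_n\times K_m$ and $K_{n,r,s}=K_n\times K_r\times K_s$. Let $K'$ be $\GL_p(\bbC)$, or $\GL_a(\bbC)\times\GL_b(\bbC)$ in Case $\bbC$. In Cases $\bbR$ and $\bbC$ we replace $K'$ by its usual connected double cover.

Let $\omega^{n,m}$ be the Fock model of the oscillator representation, normalized as in Section \ref{S23} so that $K_{n,m}$ acts on it. For a $(\frakg',K')$-module $\pi$ we define the $(\frakg,K_{n,m})$-module of coinvariants
\[
\Theta^{n,m}(\pi)=(\omega^{n,m}\otimes\pi)_{\frakg',K'}.
\]
If $\pi$ is irreducible, this is the full theta lift of the contragredient $\pi^\vee$, twisted by a character. When nonzero it then has a unique irreducible quotient $\theta^{n,m}(\pi)$ \cite{H2}.

Let $0<r\leq m$. The $j$-th transfer of $K$-types \cite{Wa} is the functor $\Gamma^j$ which restricts a $(\frakg,K_{n,m})$-module to $(\frakg,K_{n,r,m-r})$ and then applies the $j$-th derived Zuckerman functor to obtain a $(\frakg,K_{n+r,m-r})$-module. Our first main theorem puts no condition on $\pi$, $m$ or $r$.

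\begin{thm}\label{T11}
Suppose $n\geq\ell$ and $0<r\leq m$. For every $(\frakg',K')$-module $\pi$ there is a decomposition of $(\frakg,K_{n+r,m-r})$-modules
\[
\Gamma^{hr}\Theta^{n,m}(\pi)\simeq\Theta^{n+r,m-r}(\pi)\oplus\calE^{hr}(\pi)
\]
which is natural in $\pi$.
\end{thm}

The hypothesis $n\geq\ell$ cannot be dropped. In Case $\bbR$, suppose that $n<2p\leq\min(n+r,m-r)$, $m>n+2$ and $n+m$ is even. Then the trivial character has a nonzero lift to $\rO(n+r,m-r)$ and none to $\rO(n,m)$ \cite[Section 3.4]{LMT}.

For $j<hr$ we set $\calE^j(\pi)=\Gamma^j\Theta^{n,m}(\pi)$. Thus the $\calE^j(\pi)$ with $j\leq hr$ measure the failure of the transfer to commute with theta lifting. Our second main theorem controls them. In it we identify $\frakg^*$ with $\frakg$, a Lie algebra of matrices of size $\epsilon(n+m)$.

\begin{thm}\label{T12}
Suppose $n\geq\ell$, $0<r\leq m$ and $m-r\geq\ell-1$. Let $\pi$ be a $(\frakg',K')$-module and let $j\leq hr$.
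\begin{enumerate}[(i)]
\item If $r\leq n-\ell$, then $\calE^j(\pi)=0$.
\item If $\pi$ has an infinitesimal character $\lambda$, and no coordinate of $\lambda$ lies in $\pm(t_0+\bbZ_{\geq0})$, then $\calE^j(\pi)=0$.
\item In general, the associated variety of the annihilator of any finitely generated $\frakg$-submodule of $\calE^j(\pi)$ consists of matrices of rank less than $\epsilon\ell$.
\end{enumerate}
In particular $\Gamma^{hr}\Theta^{n,m}(\pi)\simeq\Theta^{n+r,m-r}(\pi)$ in (i) and (ii).
\end{thm}

In Case $\bbR$, let $n+m$ be even and $n,m-r\geq2p$. The trivial character has $\lambda=(p,\ldots,1)$, and $t_0>p$. So (ii) applies, and we recover Theorem 1.1(ii) of \cite{LMT}. Next replace $m$ by $m+r'$ and take isotypic components for $K_{r'}$. This gives the isomorphism for the tensor products of $\pi$ with the unitary highest weight modules in $\omega^{0,r'}$. For trivial $\pi$ it is Theorem 1.2(ii) of \cite{LMT}.

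We prove Theorem \ref{T11} in Section \ref{S3} and Theorem \ref{T12} in Section \ref{S4}.

We now say where the problem comes from. Wallach and Zhu \cite{WZ} conjectured a relation between transfers and theta lifts of characters. Loke, Ma and Tang \cite{LMT} treated the lifts of the trivial character and of unitary lowest weight modules in Case $\bbR$, and they expressed the expectation that the compatibility is more general. Ma \cite{Ma} proved a general criterion for lifts of characters, which he applied to the conjecture of \cite{WZ} and to other families of dual pairs. He also asked for a commutative diagram relating the two operations. As far as we know, all earlier results concern these special modules. Their proofs rest on discrete decomposability and on multiplicity one for $K$-types, and both fail for general $\pi$.

We transfer the oscillator representation itself. Zuckerman functors can be computed by de Rham complexes, an idea of Bernstein; see \cite{DV}, \cite{MP}. The complex obtained here contains the cycle class of an incidence variety. This class is an algebraic version of the cocycle of Kudla and Millson \cite{KM}, whose description as a Thom form is discussed in \cite{Br}. They also discovered that its cohomology class is a lowest weight vector. The relative Lie algebra cohomology of the Fock model has been computed for $\mathrm{SO}(n,1)$ in \cite{BMR}, and in part for other signatures in \cite{Ra}. We do not use these computations, because we need estimates which survive the passage to coinvariants.

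\subsection{The optimal range}\label{S13}
The simplest possible extension of \cite{LMT} would be that $\calE^j(\pi)$ always vanishes in the stable range. This is false, and Theorem \ref{T12}(i) is best possible.

\begin{thm}\label{T14}
Suppose $G'$ is noncompact, $n\geq\ell$, $m\geq\ell-1$ and $0<r\leq m$. Then $\calE^j(\pi)=0$ for all $j\leq hr$ and all irreducible $\pi$ if and only if
\[
r\leq\min(n-\ell,\ m-\ell+1).
\]
\end{thm}

In Section \ref{S52} we give a discrete series representation $\pi$ with $\calE^{hr}(\pi)\neq0$. What is true for all unitarizable modules is part (ii) of the following corollary.

\begin{cor}\label{C15}
Suppose $n\geq\ell$ and $0<r\leq m$.
\begin{enumerate}[(i)]
\item For every $\pi$ we have $\Ann\Theta^{n,m}(\pi)\subseteq\Ann\Theta^{n+r,m-r}(\pi)$ in $U(\frakg)$. Equality holds if $m-r\geq\ell$.
\item Suppose $m-r\geq\ell$, and let $\pi$ be irreducible and unitarizable with $\Theta^{n,m}(\pi)\neq0$. Then $\theta^{n+r,m-r}(\pi)$ is a direct summand of $\Gamma^{hr}\theta^{n,m}(\pi)$. It is the only irreducible subquotient whose annihilator has a matrix of rank $\epsilon\ell$ in its associated variety. It is the whole module under the hypothesis of Theorem \ref{T12}(i) or (ii).
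\end{enumerate}
\end{cor}

Part (i) extends the first assertion of \cite[Theorem 1.1(iii)]{LMT}. See \cite{Pr} for a different approach to annihilators of theta lifts. Theorem \ref{T14} and Corollary \ref{C15} are proved in Section \ref{S5}. We do not compute the transfers of degree larger than $hr$, and we do not treat transfers, such as those of \cite{WZ}, which change the real form of $G'$.

\section{The Fock model and the Zuckerman functors}\label{S2}

This section fixes the notation and collects the facts we need about the Fock model.

\subsection{Matrices}\label{S21}
Let $V_n=\bbC^{\epsilon n}$ be the standard module of $K_n$. We define a vector space $X_n$ of dimension $hn$ and a $K_n$-invariant map $q$ on it by
\[
\begin{array}{lll}
\text{Case }\bbR: & X_n=M_{n,p}(\bbC), & q(x)=x^Tx,\\
\text{Case }\bbC: & X_n=M_{n,a}(\bbC)\oplus M_{b,n}(\bbC), & q(x_1,x_2)=x_2x_1,\\
\text{Case }\bbH: & X_n=M_{2n,p}(\bbC), & q(x)=x^TJx.
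\end{array}
\]
Here $J$ is the symplectic form. Let $A$ be the ring of polynomials on the space of symmetric, $b\times a$, or skew-symmetric matrices respectively. Then $q:X_n\to\Spec A$. We have $X_{n+m}=X_n\oplus X_m$, and $q$ is additive for this decomposition.

The \emph{corank} of $x$ is $c=p-\rank x$. In Case $\bbC$ it is $c=c_1+c_2$, where $c_1=a-\rank x_1$ and $c_2=b-\rank x_2$. Let $I_n\subset\calO(X_n)$ be the ideal generated by the maximal minors of $x$, or in Case $\bbC$ by the products of a maximal minor of $x_1$ and one of $x_2$. Its zero set is the locus $c\geq1$, and these generators are eigenvectors of $K'$.

The next lemma is classical. We include the count since its precise form produces our bounds.

\begin{lemma}\label{L22}
\begin{enumerate}[(i)]
\item If $n\geq\ell-1$, then $\calO(X_n)$ is free over $A$. The locus of corank $c$ has codimension at least $\epsilon c(n-\ell+1)$ in every fiber of $q$.
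\item If $n\geq\ell$, then the locus of corank $1$ in $q^{-1}(0)$ is nonempty and has codimension $\epsilon(n-\ell+1)$.
\item If $n\leq\ell-2$ and $G'$ is noncompact, then $\calO(X_n)$ is not flat over $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
To specify a point of corank $c$ in a fiber, we first choose $\ker x$, or $\ker x_1$ and $\im x_2$. This takes at most $c(p-c)$, or $c_1(a-c_1)+c_2(b-c_2)$, parameters. It remains to choose a point of corank $0$ in a smaller space of the same kind, with a prescribed value of $q$. Since $q$ is a submersion at points of corank $0$, the locus has dimension at most $hn-\dim A-\gamma$, where $\gamma$ is respectively
\[
c\big(n-\ell+\tfrac{3c-1}{2}\big),\qquad c(n-\ell)+c_1^2+c_1c_2+c_2^2,\qquad c\big(2(n-\ell)+\tfrac{3c+1}{2}\big).
\]
In $q^{-1}(0)$ the first choice is unconstrained, so equality holds there if the locus is nonempty.

We have $\gamma\geq\epsilon c(n-\ell+1)$, with equality for $c=1$. If $n\geq\ell-1$, all nonempty fibers therefore have dimension $hn-\dim A$. Hence $q$ is flat, and the graded module $\calO(X_n)$ is free. This gives (i) and (ii).

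For $n=\ell-2$ we take $c=1$, $c_1=c_2=1$ and $c=2$ respectively. These loci meet $q^{-1}(0)$ and have $\gamma=-1$. So the cone $q^{-1}(0)$ has codimension less than $\dim A$ in $X_n$. The same then holds in the subspaces $X_{n'}$ with $n'<n$. This gives (iii).
\end{proof}

\subsection{The Fock model}\label{S23}
Let $\calW_n$ be the algebra of polynomial differential operators on $X_n$. We write $\frakg'=\frakp^-\oplus\frakk'\oplus\frakp^+$ and use the standard map $\frakg'\to\calW_n$ of \cite{H1}. The space $\frakp^+$ acts by multiplication by the entries of $q$, so that $S(\frakp^+)=A$. The space $\frakp^-$ acts by the dual constant coefficient operators. The algebra $\frakk'$ acts by its vector fields, written in symmetric ordering. A \emph{$(\calW_n,K')$-module} is a $\calW_n$-module which becomes a $(\frakg',K')$-module under this map. The algebra $\frakg$ maps to $\calW_{n+m}=\calW_n\otimes\calW_m$ by its vector fields on $X_{n+m}$, and it commutes with $\frakg'$.

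We define $\omega^{n,m}$ to be the local cohomology module
\[
\omega^{n,m}=\rH^{hm}_{X_n}(\calO(X_{n+m}))=\calO(X_n)\otimes\omega^{0,m},
\]
with the geometric action of $K_{n,m}$. It is generated by a vector killed by the derivatives along $X_n$ and by the coordinates of $X_m$. So it is the Fock model, twisted by a character of the double cover of $G_{n,m}$. In Case $\bbR$ our normalization differs from that of \cite{LMT} by the character $\det^p$ of $K_{n+m}$, which commutes with $\Gamma^j$.

The module $\omega^{0,m}$ is isomorphic to $\calO(X_m^*)$, and $\frakp^-$ acts on it by multiplication by the entries of the map $q$ of the dual space. The action of $\frakp^+$ lowers the degree. Hence $\omega^{n,m}$ has an exhaustive filtration by $A$-submodules whose layers are sums of copies of $\calO(X_n)$. In particular it is flat over $A$ if $n\geq\ell-1$.

\subsection{Flagged modules}\label{S24}
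For $(\frakg',K')$-modules $\calM$ and $\sigma$ we write
\[
T_\sigma\calM=(\calM\otimes\sigma)_{\frakg',K'},\qquad \rH_i(\calM\otimes\sigma)=\rH_i(\frakg',K';\calM\otimes\sigma).
\]
Let $\frakq=\frakk'\oplus\frakp^+$. For a $(\frakq,K')$-module $B$ of any dimension, let $\ind B=U(\frakg')\otimes_{U(\frakq)}B$. We regard $B$ as an $A$-module through minus the action of $\frakp^+$. We call $\sigma$ \emph{flagged} if it is the union of submodules $0=\sigma_0\subset\sigma_1\subset\cdots$ with every $\sigma_i/\sigma_{i-1}$ of the form $\ind B_i$.

\begin{lemma}\label{L25}
\begin{enumerate}[(i)]
\item The tensor product of a flagged module with any $(\frakg',K')$-module is flagged.
\item Suppose $\sigma$ is graded by $K'$-submodules in degrees $\geq0$, with $\frakp^\mp$ acting in degree $\pm2$. If $\sigma$ is free over $S(\frakp^-)$, then it is flagged. In particular $\omega^{0,s}$ is flagged for $s\geq\ell-1$.
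\item If $\calM$ is flat over $A$ and $\sigma$ is flagged, then $\rH_i(\calM\otimes\sigma)=0$ for $i>0$. Moreover $T_{\ind B}\calM=(\calM\otimes_AB)^{K'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $(\ind B)\otimes\pi\simeq\ind(B\otimes\pi)$. In (ii), the submodules generated by the elements of degree at most $i$ form a flag. The last assertion of (ii) uses Lemma \ref{L22}(i). For (iii), Shapiro's lemma gives
\[
\rH_i(\calM\otimes\ind B)=\rH_i(\frakp^+;\calM\otimes B)^{K'}=\mathrm{Tor}_i^A(\calM,B)^{K'}.
\]
We then use induction along the flag and pass to the limit.
\end{proof}

\subsection{Zuckerman functors}\label{S26}
We recall the formula of \cite{DV}; see also \cite[Section I.8]{BW} and \cite{MP}. Let $M\subset K$ be reductive and let $\calM$ be a $(\frakg,M)$-module. The derived Zuckerman functors of $\calM$ are the cohomology groups of the relative Lie algebra complex
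\begin{equation}\label{eq1}
C^\bullet(\frakk,M;\calO(K)\otimes\calM).
\end{equation}
Here $(\frakk,M)$ acts on $\calO(K)$ by right translation and on $\calM$ by the given action. The group $K$ acts on the complex by left translation. An element $w\in U(\frakg)$ acts on a function $f:K\to\calM$ by
\begin{equation}\label{eq2}
(wf)(g)=(g^{-1}\cdot w)f(g).
\end{equation}
If the action of $\frakg$ on $\calM$ comes from an $M$-equivariant action of a Weyl algebra, then \eqref{eq2} defines an action of the Weyl algebra on the complex as well.

From now on we assume $n\geq\ell$ and $0<r\leq m$. We set
\[
N=n+r,\quad s=m-r,\quad X=X_N,\quad R=\calO(X),\quad I=I_N,\quad\calW=\calW_N,
\]
and
\[
C=C^\bullet(\mathrm{Lie}\,K_N,K_{n,r};\calO(K_N)\otimes\omega^{n,r}).
\]
This is a bounded complex of $(\calW,K')$-modules. As a $(\frakg',K')$-module, each of its terms is a direct summand of a sum of copies of $\omega^{n,r}$. Hence the terms are flat over $A$.

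The terms of \eqref{eq1} are exact functors of $\calM$ which commute with direct sums. So they commute with taking $(\frakg',K')$-coinvariants. Since $\omega^{n,m}=\omega^{n,r}\otimes\omega^{0,s}$, we obtain
\begin{equation}\label{eq3}
\Gamma^j\Theta^{n,m}(\pi)=\rH^j(T_\sigma C),\qquad\Theta^{N,s}(\pi)=T_\sigma R,\qquad\text{where }\sigma=\omega^{0,s}\otimes\pi.
\end{equation}
On both modules $\frakg$ acts through $\calW\otimes\calW_s$.

\section{Proof of Theorem \ref{T11}}\label{S3}

We first describe $C$ geometrically. We then construct the splitting for flagged $\sigma$, and finally extend it to all $\sigma$.

\subsection{The cycle class}\label{S31}
Let $Z=K_N/K_{n,r}$. This is the smooth affine variety of decompositions $V_N=V'\oplus V''$ with $\dim V''=\epsilon r$, which are required to be orthogonal in Cases $\bbR$ and $\bbH$. Let
\[
Y=K_N\times_{K_{n,r}}X_n\subset Z\times X.
\]
It is a vector subbundle of codimension $hr$ over $Z$.

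The module $\calO(K_N)\otimes\omega^{n,r}$ is the local cohomology of $\calO(K_N\times X)$ along $K_N\times X_n$. We apply the automorphism $(g,x)\mapsto(g,gx)$. It carries $K_N\times X_n$ to the preimage of $Y$. It turns the action of $(\mathrm{Lie}\,K_N,K_{n,r})$ into right translation on $K_N$ alone, and it turns \eqref{eq2} into the action of $\calW$ on $X$ alone. Therefore
\begin{equation}\label{eq4}
C=\rH^{hr}_Y(\Omega^\bullet_Z\otimes R),
\end{equation}
with the de Rham differential $\rd_Z$ in the variable $Z$, and with $K_N$ acting diagonally.

Let $f_1,\ldots,f_{hr}$ be local equations of $Y$. The local cohomology classes
\[
\frac{\rd f_1\wedge\cdots\wedge\rd f_{hr}}{f_1\cdots f_{hr}}
\]
do not depend on the equations. They glue to the cycle class of $Y$, a closed element of $\rH^{hr}_Y(\Omega^{hr}_{Z\times X})$. Let $\varphi\in C^{hr}$ be its component of type $(hr,0)$, and let $\psi$ be its component of type $(hr-1,1)$. Closedness gives
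\[
\rd_Z\varphi=0,\qquad\rd_X\varphi+\rd_Z\psi=0.
\]
So $\varphi$ is a cocycle, and its derivatives in the variables of $X$ are coboundaries. It is invariant under the geometric action of $K_N\times K'$. Hence $f\mapsto[f\varphi]$ is a $K_N$-equivariant map of $(\calW,K')$-modules $R\to\rH^{hr}(C)$.

Since $T_\sigma$ is right exact, there is a natural map $T_\sigma\rH^{hr}(C)\to\rH^{hr}(T_\sigma C)$. By composition we get, for every $(\frakg',K')$-module $\sigma$, a map
\[
\kappa_\sigma:T_\sigma R\to\rH^{hr}(T_\sigma C),\qquad[f\otimes v]\mapsto[f\varphi\otimes v].
\]

For a point $x\in\Spec R$, not necessarily closed, let $\sfk(x)$ denote its residue field.

\begin{lemma}\label{L32}
Let $x\in\Spec R$ have corank $c$. Then $\rH^j(C\Lotimes_R\sfk(x))$ is zero for $j<hr-2\epsilon cr$ and is one dimensional for $j=hr-2\epsilon cr$. If $c=0$, the latter space is spanned by the image of $\varphi$.
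\end{lemma}

\begin{proof}
We work over an algebraic closure of $\sfk(x)$. In Cases $\bbR$ and $\bbH$ the fiber $Y_x\subset Z$ is defined by $V''\subset(\im x)^\perp$. In Case $\bbC$ it is defined by $\im x_1\subset V'$ and $V''\subset\ker x_2$. As a scheme it is thus open in a Grassmannian or in a product of two Grassmannians.

It is nonempty because $n\geq\ell$. Indeed, in Cases $\bbR$ and $\bbH$ the space $\im x$ lies in a nondegenerate subspace of dimension at most $2p\leq\epsilon n$. In Case $\bbC$ we have $\dim\ker x_2\geq a+r$, so we may choose $V''\subset\ker x_2$ with $V''\cap\im x_1=0$. Hence $Y_x$ is smooth and irreducible, of codimension $e=r(h-\epsilon c)$ in $Z$.

Choose generators $g_i$ of the ideal of $Y$ in $S=\calO(Z\times X)$. Let $D$ be the relative de Rham complex, in the variable $Z$, of the \v Cech complex $\bigotimes_i(S\to S_{g_i})$. It is a bounded complex of flat $R$-modules. The local cohomology along $Y$ is concentrated in degree $hr$, so $D$ is quasi-isomorphic to $C[-hr]$ by \eqref{eq4}. The fiber of $D$ at $x$ computes the algebraic de Rham cohomology of $Z$ with supports in $Y_x$. By purity \cite[Chapter II, Section 3]{Ha}, multiplication by the cycle class of $Y_x$ identifies this with the de Rham cohomology of $Y_x$, shifted by $2e$. Therefore
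\[
\rH^j(C\Lotimes_R\sfk(x))\simeq\rH_{\mathrm{dR}}^{j+hr-2e}(Y_x).
\]
This proves the first assertion. If $c=0$, then $e=hr$ and $f_1,\ldots,f_{hr}$ restrict to a regular system of equations of $Y_x$. So $\varphi$ restricts to the cycle class of $Y_x$.
\end{proof}

The next lemma is a standard depth argument.

\begin{lemma}\label{L33}
Let $Q$ be a bounded complex of $R$-modules which are flat over $A$, and let $e\in\bbZ$. Suppose that, for every $x\in\Spec R$ of corank $c$,
\[
\rH^j(Q\Lotimes_R\sfk(x))=0\quad\text{for }j<e-\epsilon c(N-\ell+1).
\]
Then $\rH^j(Q\otimes_AB)=0$ for all $j<e$ and all $A$-modules $B$.
\end{lemma}

\begin{proof}
The ring $R$ is regular and flat over $A$, so we may assume that the terms of $Q$ are flat over $R$. Over a Noetherian ring $S$, an injective module is a direct sum of injective hulls $E(x)$ of residue fields $\sfk(x)$. Each $E(x)$ is a union of finite successive extensions of copies of $\sfk(x)$. Replacing $B$ by an injective resolution over $A$, we reduce to the case where $B$ is a residue field of $A$.

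Now $S=R\otimes_AB$ is the ring of a fiber of $q$. It is a complete intersection, hence Gorenstein. So $S$ has an injective resolution whose $i$-th term is the sum of the $E(x)$ with $x$ of height $i$ in $S$ \cite[Theorem 18.8]{Mat}. If such an $x$ has corank $c$, then $i\geq\epsilon c(N-\ell+1)$ by Lemma \ref{L22}(i). Hence $Q\otimes_RE(x)$ has no cohomology in degrees less than $e-i$. It follows that $Q\otimes_RS=Q\otimes_AB$ has none in degrees less than $e$.
\end{proof}

Let $\Delta_i$ be the generators of $I$ from Section \ref{S21}. We set
\[
C_I=C\otimes_R\bigotimes_i(R\to R_{\Delta_i}).
\]
The kernel of the projection $C_I\to C$ has the form $C^\circ[-1]$, where $C^\circ$ is the \v Cech complex of $C$ over the locus of corank $0$. Both $C_I$ and $C^\circ$ are bounded complexes of $(\calW,K')$-modules which are flat over $A$. The cohomology of $C_I$ is $I$-power torsion. The derived fiber of $C_I$ at $x$ is that of $C$ if $c\geq1$, and it is zero if $c=0$. For $C^\circ$ the opposite holds. The projection is split in each degree, so there is an exact sequence
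\begin{equation}\label{eq5}
\rH^{j-1}(T_\sigma C^\circ)\to\rH^j(T_\sigma C_I)\to\rH^j(T_\sigma C)\xrightarrow{\ \mathrm{res}\ }\rH^j(T_\sigma C^\circ).
\end{equation}

\begin{prop}\label{P34}
Let $\sigma$ be flagged. Then $\rH^j(T_\sigma C^\circ)=0$ for $j<hr$, and
\[
\mathrm{res}\circ\kappa_\sigma:T_\sigma R\to\rH^{hr}(T_\sigma C^\circ)
\]
is an isomorphism.
\end{prop}

\begin{proof}
Let $Q$ be the cone of the $R$-linear chain map $R[-hr]\to C^\circ$ given by $f\mapsto f\varphi$. At a point of corank $0$, the derived fiber of $Q$ has cohomology only in degrees $\geq hr+1$, by Lemma \ref{L32}. At a point of corank $c\geq1$ it has cohomology only in degree $hr-1$. In this case $\epsilon c(N-\ell+1)\geq2$, because $N\geq\ell+1$. So Lemma \ref{L33} applies with $e=hr+1$. Taking $K'$-invariants and using Lemma \ref{L25}(iii), we obtain the proposition for $\sigma=\ind B$.

Let $0\to\sigma'\to\sigma\to\sigma''\to0$ be exact with $\sigma''$ flagged. By Lemma \ref{L25}(iii), it induces short exact sequences for $T_\bullet R$ and for the complexes $T_\bullet C^\circ$. Since $\kappa$ is natural, the proposition for $\sigma'$ and $\sigma''$ implies it for $\sigma$. We conclude by induction along the flag and passage to the limit.
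\end{proof}

For flagged $\sigma$ we define $\rho_\sigma=(\mathrm{res}\circ\kappa_\sigma)^{-1}\circ\mathrm{res}$. It satisfies $\rho_\sigma\kappa_\sigma=1$, and it is natural for all homomorphisms between flagged modules. By \eqref{eq5},
\begin{equation}\label{eq6}
\rH^j(T_\sigma C_I)\simeq
\begin{cases}\rH^j(T_\sigma C)&\text{if }j<hr,\\ \ker\rho_\sigma\simeq\operatorname{coker}\kappa_\sigma&\text{if }j=hr.\end{cases}
\end{equation}

This would suffice for Theorem \ref{T11} when $s\geq\ell-1$. The next proposition removes that restriction.

\begin{prop}\label{P35}
The maps $\rho_\sigma:\rH^{hr}(T_\sigma C)\to T_\sigma R$ extend to a natural transformation on all $(\frakg',K')$-modules $\sigma$, with $\rho_\sigma\kappa_\sigma=1$. If $\sigma=\calM\otimes\pi$ for a $(\calW_s,K')$-module $\calM$, then $\kappa_\sigma$ and $\rho_\sigma$ commute with $\frakg$.
\end{prop}

\begin{proof}
By \cite{H1}, $R=\bigoplus_FF\otimes L_F$. Here $F$ runs over certain irreducible $K_N$-modules, and the $L_F$ are pairwise inequivalent irreducible $(\frakg',K')$-modules. Each $K'$-type has finite multiplicity in $R$. The contragredient $L_F^\vee$ is a graded summand of $R^\vee\simeq\calO(X^*)$, which is free over $S(\frakp^-)$. So $L_F^\vee$ is flagged by Lemma \ref{L25}(ii).

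For any $\sigma$ we define a flagged module and a homomorphism by
\[
\sigma^\sharp=\bigoplus_FL_F^\vee\otimes T_\sigma L_F,\qquad u:\sigma\to\sigma^\sharp,\qquad u(v)=\big(f\mapsto[f\otimes v]\big)_F.
\]
The element $u(v)$ lies in the direct sum because $v$ is $K'$-finite. Both $\sigma^\sharp$ and $u$ are natural in $\sigma$. By Schur's lemma, $u_*:T_\sigma R\to T_{\sigma^\sharp}R$ is bijective. We set $\rho_\sigma=u_*^{-1}\circ\rho_{\sigma^\sharp}\circ u_*$. This is natural in $\sigma$, it satisfies $\rho_\sigma\kappa_\sigma=1$, and it agrees with the earlier definition for flagged $\sigma$.

Let $W\subset\calW$ be the space of operators of total degree at most $2$. It is a finite dimensional $(\frakg',K')$-module under the adjoint action. Let $w_i$ and $w_i^*$ be dual bases of $W$ and $W^*$. For every $(\calW,K')$-module $\calN$ we have a map
\[
\alpha:T_\sigma\calN\to T_{W^*\otimes\sigma}\calN,\qquad[y\otimes v]\mapsto\sum_i[w_iy\otimes w_i^*\otimes v].
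\]
It is natural in $\calN$ and in $\sigma$. So it commutes with $\kappa$ and with $\mathrm{res}$, and hence with $\rho$ when $\sigma$ is flagged.

We claim that it commutes with $\rho$ for every $\sigma$. The difference
\[
\beta_\sigma=\rho_{W^*\otimes\sigma}\,\alpha-\alpha\,\rho_\sigma:\rH^{hr}(T_\sigma C)\to T_{W^*\otimes\sigma}R=\bigoplus_FF\otimes T_{W^*\otimes\sigma}L_F
\]
is natural in $\sigma$. Suppose $\beta_\sigma(\eta)\neq0$. Then some linear form on some $T_{W^*\otimes\sigma}L_F$ is nonzero on a component of $\beta_\sigma(\eta)$. This form corresponds to a homomorphism $u':\sigma\to W\otimes L_F^\vee$, and it factors through $u'_*$. Hence $\beta(u'_*\eta)=u'_*\beta_\sigma(\eta)\neq0$. This is impossible, because $W\otimes L_F^\vee$ is flagged. The claim follows.

Finally let $\sigma=\calM\otimes\pi$ and $\xi\in\frakg$. The image of $\xi$ in $\calW\otimes\calW_s$ is a $(\frakg',K')$-invariant element $\sum_iw_i\otimes w_i'$ of $W\otimes\calW_s$. Therefore $w_i^*\otimes v\mapsto w_i'v$ is a homomorphism $b_\xi:W^*\otimes\sigma\to\sigma$, and $\xi$ acts on $T_\sigma\calN$ by $(b_\xi)_*\circ\alpha$. Both factors commute with $\kappa$ and $\rho$.
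\end{proof}

\begin{proof}[Proof of Theorem \ref{T11}]
We take $\sigma=\omega^{0,s}\otimes\pi$ and use \eqref{eq3}. The map $\kappa_\sigma$ is a homomorphism of $(\frakg,K_{N,s})$-modules. Its left inverse $\rho_\sigma$ commutes with $\frakg$, and hence with the identity component of $K_{N,s}$. We average $\rho_\sigma$ over the finite group of components. The result is a left inverse of $\kappa_\sigma$ which commutes with $(\frakg,K_{N,s})$ and is natural in $\pi$. We define $\calE^{hr}(\pi)$ to be its kernel.
\end{proof}

\section{Proof of Theorem \ref{T12}}\label{S4}

In this section we estimate the cohomology of $T_\sigma C_I$. By \eqref{eq6}, whenever $\sigma=\omega^{0,s}\otimes\pi$ is flagged we have isomorphisms of $\frakg$-modules
\begin{equation}\label{eq7}
\calE^j(\pi)\simeq\rH^j(T_\sigma C_I)\qquad(j\leq hr).
\end{equation}
By Lemma \ref{L25}, this holds for every $\pi$ if $s\geq\ell-1$.

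\begin{lemma}\label{L41}
If $r\leq n-\ell$ and $\sigma$ is flagged, then $\rH^j(T_\sigma C_I)=0$ for $j\leq hr$.
\end{lemma}

\begin{proof}
The derived fiber of $C_I$ is zero at points of corank $0$. At a point of corank $c\geq1$, Lemma \ref{L32} shows that its cohomology starts in degree $hr-2\epsilon cr$. We have
\[
hr-2\epsilon cr+\epsilon c(N-\ell+1)=hr+\epsilon c(n-r-\ell+1)\geq hr+1.
\]
So Lemma \ref{L33} applies with $e=hr+1$ and gives the case $\sigma=\ind B$. The general case follows along the flag, as in Proposition \ref{P34}.
\end{proof}

For the other two parts we need operators which kill the modules supported on the locus $c\geq1$. Let $\bar R=\calO(X_{n+m})$ and $\bar I=I_{n+m}$.

\begin{lemma}\label{L42}
Let $k\geq1$, let $\calN$ be a $\calW_{n+m}$-module, and let $v\in\calN$ satisfy $\bar I^kv=0$.
\begin{enumerate}[(i)]
\item The vector $v$ is killed by the central element $z_k\in U(\frakg')$ whose Harish-Chandra image is
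\[
\prod_{j=0}^{k-1}\prod_i\big(\lambda_i^2-(t_0+j)^2\big).
\]
\item The vector $v$ is killed by a two-sided ideal $J_k\subset U(\frakg)$, independent of $\calN$ and $v$, whose associated variety consists of matrices of rank less than $\epsilon\ell$. We have $J_{k+1}\subseteq J_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $w=\sum f_\nu\partial^\nu\in\calW_{n+m}$ maps $\bar R$ into $\bar I^k$. Applying $w$ to monomials of increasing degree, we see that all $f_\nu$ lie in $\bar I^k$. So the formal adjoint $w^t=\sum(-\partial)^\nu f_\nu$ kills $v$.

We have $n+m>\ell$. We recall the decomposition $\bar R=\bigoplus_\mu F_\mu\otimes L_\mu$ under $K_{n+m}\times\frakg'$ from \cite{KaV} and \cite{H3}. The index $\mu$ runs over partitions with at most $p$ parts, and we set $e(\mu)=\mu_p$. In Case $\bbC$ it runs over pairs $(\mu',\mu'')$ of partitions with at most $a$ and $b$ parts, and we set $e(\mu)=\min(\mu'_a,\mu''_b)$. If $a$ or $b$ is zero we omit the corresponding term. The summand indexed by $\mu$ is generated under $K_{n+m}\times K'$ and $A$ by a product of minors, and this product lies in $\bar I^{e(\mu)}$. The ideal $\bar I^k$ is stable under $K_{n+m}\times K'$. So it contains all the summands with $e(\mu)\geq k$.

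The lowest $K'$-type of $L_\mu$ has highest weight
\[
\mu+\tfrac{n+m}{2},\qquad\big(\mu'+\tfrac{n+m}{2};\ -\mu''_{\mathrm{rev}}-\tfrac{n+m}{2}\big),\qquad\mu+n+m
\]
in the three cases, where the constant is added to every coordinate and ``rev'' reverses the order. We add the half sum of the positive compact roots and subtract the half sum of the roots in $\frakp^+$. This shows that the infinitesimal character of $L_\mu$ has a coordinate $\pm(t_0+e(\mu))$. Hence $z_k$ kills the summands with $e(\mu)<k$, and so $z_k\bar R\subset\bar I^k$. The formal adjoint acts by $-1$ on $\frakk'$ and by $1$ on $\frakp^\pm$. It therefore acts on the center of $U(\frakg')$ by $\lambda\mapsto-\lambda$, and $z_k^t=z_k$. This proves (i).

Let $J_k'\subset U(\frakg)$ be the annihilator of all the $F_\mu$ with $e(\mu)<k$. Then $J_k'\bar R\subset\bar I^k$. The formal adjoint is induced by the anti-automorphism $\xi\mapsto-\xi-\operatorname{div}\xi$ of $U(\frakg)$. Let $J_k$ be the image of $J_k'$ under it. Then $J_kv=0$, and it remains to bound the associated variety of $J_k'$.

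The $F_\mu$ with $e(\mu)=0$ occur in the Fock space of a smaller dual pair, obtained by lowering $p$, $a$ or $b$ by one. By the first fundamental theorem of invariant theory \cite[Theorem 7]{H1}, $U(\frakg)$ maps onto the invariants of the smaller complex group in the Weyl algebra, and the same holds for the associated graded algebras. So the annihilator of this Fock space has as its associated variety the closure of the image of the moment map. The matrices in it have rank at most $2p-2$, or $\ell-1$ in Case $\bbC$. This settles $k=1$.

An $F_\mu$ with $e(\mu)<k$ is the Cartan product of an $F_\nu$ with $e(\nu)=0$ and one of finitely many modules $F$, whose highest weights are rectangular. For any $\frakg$-module $\calM$, the left module $U(\frakg)/\Ann(F\otimes\calM)$ embeds in $\mathrm{End}(F)\otimes U(\frakg)/\Ann\calM$. So tensoring with $F$ does not enlarge the associated variety of the annihilator. This proves (ii).
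\end{proof}

\begin{proof}[Proof of Theorem \ref{T12}]
Part (i) follows from \eqref{eq7} and Lemma \ref{L41}.

Let $\calN^i=\rH^i(C_I)\otimes\omega^{0,s}$. The ideal $\bar I$ is contained in the ideal generated by $I$ and the coordinates of $X_s$. So every vector of $\calN^i$ is killed by a power of $\bar I$. By Lemma \ref{L25}(iii), the terms of $C_I\otimes\sigma$ have no higher homology. Hence there is a bounded spectral sequence of $\frakg$-modules
\begin{equation}\label{eq8}
\rH_{i'}(\calN^i\otimes\pi)\Longrightarrow\rH^{i-i'}(T_\sigma C_I).
\end{equation}
A cycle representing a class on the left involves finitely many vectors of $\calN^i$. By Lemma \ref{L42}, for large $k$ the class is killed by $J_k$ and by the operator which $z_k$ induces through $\calN^i$.

By Wigner's lemma, the latter operator equals the one induced by $z_k^t=z_k$ through $\pi$. Under the hypothesis of (ii) this is a nonzero scalar. So the left side of \eqref{eq8} vanishes, which proves (ii).

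In general, \eqref{eq8} gives a finite filtration on any finitely generated $\frakg$-submodule of $\calE^j(\pi)$. Its layers are finitely generated, so they are killed by $J_k$ for large $k$. Hence the submodule is killed by a power of $J_k$. This proves (iii).
\end{proof}

\section{Proof of Theorem \ref{T14}}\label{S5}

In this section we prove Theorem \ref{T14}, give a unitarizable example, and deduce Corollary \ref{C15}.

\begin{proof}[Proof of Theorem \ref{T14}]
The condition on $r$ is sufficient by Theorem \ref{T12}(i). Conversely, suppose that $\calE^j(\pi)=0$ for all $j\leq hr$ and all irreducible $\pi$. Since $n,m\geq\ell-1$, Lemma \ref{L25} gives
\begin{equation}\label{eq9}
\rH_i(\omega^{n,m}\otimes\pi)=0\qquad(i>0)
\end{equation}
for all $\pi$. So $\Theta^{n,m}$ is exact. By induction on the length, $\Gamma^j\Theta^{n,m}$ vanishes on modules of finite length for $j<hr$. Then $\Gamma^{hr}\Theta^{n,m}$ and its summand $\calE^{hr}$ are left exact on these modules. Hence $\calE^j(\pi)=0$ for all $j\leq hr$ and all $\pi$ of finite length. In each of the two remaining cases we contradict this with a generalized Verma module.

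\smallskip

\noindent\underline{Case 1: $r>n-\ell$.} Let $S=R\otimes_A\bbC$ be the ring of $q^{-1}(0)$, and let $\delta=\epsilon(N-\ell+1)$. By Lemma \ref{L22}, there is a point $x\in\Spec S$ of corank $1$ and height $\delta$, and all points of smaller height have corank $0$. We localize at $x$ the injective resolution of $S$ used in Lemma \ref{L33}. The points of corank $0$ contribute nothing to $C_I$, so
\[
(C_I\otimes_A\bbC)_x\simeq C_I\Lotimes_RE(x)[-\delta].
\]
The module $E(x)$ contains $\sfk(x)$, and the quotient is a union of successive extensions of copies of $\sfk(x)$. By Lemma \ref{L32}, the right side therefore has nonzero cohomology in degree
\[
hr-2\epsilon r+\delta=hr+\epsilon(n-r-\ell+1)\leq hr.
\]

Let $j\leq hr$ be the least degree with $\rH^j(C_I\otimes_A\bbC)\neq0$. Choose an irreducible $K'$-module $\tau$, with $\frakp^+$ acting by zero, such that $\rH^j(C_I\otimes_A\tau)^{K'}\neq0$. Let $\chi$ be the character of $K'$ on the line of degree $0$ in $\omega^{0,s}$. We take $\pi=\ind(\chi^{-1}\otimes\tau)$. Then $\sigma=\ind B$ with $B=\omega^{0,s}\otimes\chi^{-1}\otimes\tau$, so $\sigma$ is flagged.

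The module $B$ contains $\tau$, and $B/\tau$ has an exhaustive filtration whose layers are killed by $\frakp^+$. By the choice of $j$ we have $\rH^{j-1}(C_I\otimes_AB/\tau)=0$. Hence $\rH^j(C_I\otimes_A\tau)^{K'}$ embeds in $\rH^j(T_\sigma C_I)$. By \eqref{eq7}, $\calE^j(\pi)\neq0$.

\smallskip

\noindent\underline{Case 2: $r\leq n-\ell$ and $s\leq\ell-2$.} Let $d$ be the projective dimension of $\omega^{0,s}$ over $S(\frakp^-)$. It is the largest integer with $\rH_d(\frakp^-;\omega^{0,s})\neq0$, and $d\geq1$ by Lemma \ref{L22}(iii). Starting from the surjection $\ind\omega^{0,s}\to\omega^{0,s}$, and repeating with the successive kernels, we get a graded resolution
\[
0\to P_d\to\cdots\to P_0\to\omega^{0,s}\to0
\]
by $(\frakg',K')$-modules which are free over $S(\frakp^-)$. They are flagged by Lemma \ref{L25}(ii).

For $\calM$ flat over $A$, the complex $T_{P_\bullet\otimes\pi}\calM$ computes $\rH_*(\calM\otimes\omega^{0,s}\otimes\pi)$. If $\calM$ is a term of $C$, the higher homology vanishes by \eqref{eq9}. So the double complex $T_{P_\bullet\otimes\pi}C$ computes $\Gamma^*\Theta^{n,m}(\pi)$. By Lemma \ref{L41} and \eqref{eq6}, the complex $T_{P_i\otimes\pi}C$ has no cohomology below degree $hr$, and its cohomology in degree $hr$ is $T_{P_i\otimes\pi}R$. The corner term of the resulting spectral sequence gives
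\[
\Gamma^{hr-d}\Theta^{n,m}(\pi)\simeq\rH_d(R\otimes\omega^{0,s}\otimes\pi).
\]

We take $\pi=U(\frakg')\otimes_{U(\frakk'\oplus\frakp^-)}\tau$ with $\tau$ an irreducible $K'$-module. The right side becomes $(\rH_d(\frakp^-;R\otimes\omega^{0,s})\otimes\tau)^{K'}$. The filtration of $R$ by degree starts with the constants, and $\frakp^-$ kills its layers. By the maximality of $d$, the space $\rH_d(\frakp^-;\omega^{0,s})$ embeds in $\rH_d(\frakp^-;R\otimes\omega^{0,s})$. So $\calE^{hr-d}(\pi)\neq0$ for a suitable $\tau$.
\end{proof}

\subsection{Interchanging $n$ and $m$}\label{S51}
The Fourier transform identifies $\calW_{n+m}$ with the Weyl algebra of $X_{n+m}^*$. This is a space of the same kind, with $a$ and $b$ interchanged in Case $\bbC$. The transform interchanges $\frakp^+$ and $\frakp^-$. It turns $\omega^{n,m}$ into $\omega^{m,n}$, up to a character of $K_{n+m}$ which depends only on $n+m$ and $G'$. So our results also hold with the roles of $n$ and $m$ interchanged.

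\subsection{A unitarizable example}\label{S52}
In Case $\bbR$, let $r=n\geq2p$ and $s\geq2p$. After the Fourier transform, $\omega^{n,m}$ becomes $\omega^{r,n}\otimes\calO(X_s)$. We apply Proposition \ref{P35} with $n$ and $r$ interchanged and with $\calM=\calO(X_s)$. It shows that the $\frakg$-module $(\calO(X_{n+m})\otimes\pi')_{\frakg',K'}$ is a direct summand of $\Gamma^{pn}\Theta^{n,m}(\pi)$. Here $\pi'$ corresponds to $\pi$ under the transform.

Let $\pi'$ be the contragredient of the module of $K_{n+m}$-invariants in $\calO(X_{n+m})$. Then $\pi$ is a discrete series representation, and the summand is one dimensional. On the other hand $\Theta^{N,s}(\pi)$ is irreducible and infinite dimensional, by the results of \cite{LM} quoted below. Since $pn=pr$, we get $\calE^{pr}(\pi)\neq0$.

\begin{proof}[Proof of Corollary \ref{C15}]
The annihilator of $\Theta^{n,m}(\pi)$ is stable under $K_{n+m}$, because $K_{n,m}$ meets every component of that group. By \eqref{eq2}, it annihilates $\Gamma^{hr}\Theta^{n,m}(\pi)$. So it annihilates $\Theta^{N,s}(\pi)$ by Theorem \ref{T11}. If $s\geq\ell$, the reverse inclusion follows from Section \ref{S51}. This proves (i).

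By \cite[Theorem A]{LM}, the full lift of an irreducible unitarizable genuine module in the stable range is irreducible, except for the lift of the trivial character to $\rO(2p,2p)$. The exception does not occur for $G_{n,m}$ or $G_{N,s}$, since $m>\ell$ and $N>\ell$. So $\Theta=\theta$ on both groups. By \cite[Corollary E]{LM}, the associated variety of the annihilator of $\Theta^{N,s}(\pi)$ is the theta lift of that of $\pi$. It therefore contains the theta lift of the zero orbit, whose generic elements have rank $\epsilon\ell$. Part (ii) now follows from Theorems \ref{T11} and \ref{T12}.
\end{proof}

\end{document}
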